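\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{definition}
\newtheorem{ttt}{}[section]
\newtheorem{nota}[ttt]{Notation}
\newtheorem{defi}[ttt]{Definition}
\newtheorem{rems}[ttt]{Remarks}
\newtheorem{ex}[ttt]{Example}
\newtheorem{meto}[ttt]{Approach}
\theoremstyle{plain}
\newtheorem{lem}[ttt]{Lemma}
\newtheorem{prop}[ttt]{Proposition}
\newtheorem{theo}[ttt]{Theorem}

\newcommand{\Cp}{\mathbb C_p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbf P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\m}{\mathfrak m}
\newcommand{\step}[2]{\par\medskip\noindent\emph{#1 step.} #2\par\smallskip\noindent}

\title{The Hecke orbit of a subvariety of a product\\ of curves and its $p$-adic closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Fu's nowhere density conjecture for all products of modular curves and Shimura curves. The Hecke orbit of a proper subvariety over $\Cp$ is nowhere dense, for every prime $p$ and every type of reduction. The same holds for grand orbits under split rational maps. On the other hand, we construct an endomorphism of $\Pb^6$ under which the preimages of a hyperplane are dense in a $p$-adic open set.
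\end{abstract}

\section{Introduction}

\begin{ttt}
In the complex topology, every Hecke orbit on a Shimura variety is dense. The $p$-adic topology is expected to behave in the opposite way. Y.~Fu conjectured that the Hecke orbit of a subvariety of positive codimension is nowhere dense in the set of $\Cp$-valued points \cite[Conjecture~1.3]{Fu1}. This would be a local strengthening of results such as the existence of abelian varieties over $\overline\Q$ that are isogenous to no Jacobian, cf.~\cite{MZ}.
\end{ttt}

\begin{ttt}
The earlier results closest to ours are the following.

i) D.~Maulik and B.~Poonen \cite{MP} showed that, in a smooth proper family with good reduction, the Picard number jumps only on a nowhere dense set. This controls Hecke orbits of points and loci defined by extra endomorphisms. Finer information is available for orbits of points on the modular curve \cite{HMR} and for special loci in a product of two modular curves \cite{To}.

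ii) Fu \cite{Fu2} treats Shimura varieties that are uniformized by Drinfeld spaces. She also showed that a rigid analytic curve may have a dense orbit under a $p$-adic group \cite{Fu3}.

For a general subvariety of $Y(1)^n$, there are two difficulties. Isogenies of $p$-power degree stretch or shrink the coordinates by unbounded and unrelated amounts. Near the cusp, isogenies of degree prime to $p$ produce arbitrary tame ramification, too.

We overcome both, and allow some further factors. An equivalence relation on the $\Cp$-valued points of a smooth curve $X$ over $\overline\Q_p$ is called \emph{admissible} in the two cases below.

a) $X$ is a modular curve or the Shimura curve of a quaternion algebra over a totally real field, of any level. Two points are equivalent if they lie in the same orbit under all Hecke correspondences, including those at $p$.

b) The relation is generated by a curve $T\subset X\times X$ over $\overline\Q_p$, not necessarily irreducible, whose two projections are quasi-finite. When $T$ is the graph of a rational map, the classes are the grand orbits.
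\end{ttt}

\begin{theo}\label{main}
Let $p$ be any prime and $X_1,\ldots,X_n$ be smooth curves over $\overline\Q_p$, each equipped with an admissible equivalence relation. Let $V$ and $S$ be closed subvarieties of $X_1\times\cdots\times X_n$ over $\Cp$. Suppose that $S$ is irreducible and $\dim V<\dim S$.

Then the points of $S(\Cp)$ that are equivalent, coordinate by coordinate, to a point of $V(\Cp)$ form a nowhere dense subset of $S(\Cp)$.
\end{theo}

\begin{rems}
a) This settles Fu's conjecture for products of modular and Shimura curves. We do not prove it for Shimura varieties that have a simple factor of higher dimension.

b) For non-constant $f_1,\ldots,f_n\in\overline\Q_p(z)$, the theorem shows that the grand orbit of a proper subvariety of $(\Pb^1)^n$ is nowhere dense, even if the $f_i$ are iterated independently. For general endomorphisms, such a statement is false.
\end{rems}

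\begin{theo}\label{dense}
For every prime $p$, there are an endomorphism $f$ of $\Pb^6_\Z$ and a hyperplane $V$ such that the closure of $\bigcup_{n\geq0}f^{-n}(V)$ in $\Pb^6(\Cp)$ has non-empty interior.
\end{theo}

\begin{meto}
Theorem~\ref{main} is proven in~\ref{proofmain} and Theorem~\ref{dense} in~\ref{proofdense}. The first proof runs as follows.

i) We expand the elements of $\Cp$ into eigenvectors for a group of automorphisms of order prime to $p$. The expansions have characteristic exponents, as Puiseux series do.

ii) The denominators of these exponents do not change along an orbit. Near a cusp, this is true after one monomial factor is removed.

iii) We choose discs on which the coordinates have many characteristic exponents, with distinct large primes as denominators. A polynomial relation could then hold only if the monomial factors supplied these denominators. They can do so only a bounded number of times.
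\end{meto}

\begin{ex}
Let $E_1$ and $E_2$ be elliptic curves over $\mathbb C_5$ whose $j$-invariants have valuations $\frac17$ and $\frac1{11}$. Let $E_i'$ be isogenous to $E_i$. Then no non-zero polynomial over $\Q_5$ of degree at most $6$ in each variable vanishes at $(j(E_1'),j(E_2'))$.

\smallskip\noindent{\bf Proof.}
We use the invariant $o_0$ of Definition~\ref{order}, for $K=\breve\Q_5$ and $P=6$. Its values at $j(E_1)$ and $j(E_2)$ are $7$ and $11$. The modular polynomial of level $5$ has bidegree $(6,6)$, so isogenies of degree $5$ preserve $o_0$ by Lemma~\ref{corr}.

All curves in question reduce to the supersingular curve with $j=0$. Its deformation ring is $\calO_K[[t]]$, where $t$ may be chosen such that $j=t^3$. An isogeny of degree prime to $5$ acts by an automorphism of this ring. It preserves $o_0$ by Lemmas~\ref{lip} and~\ref{corr}. As $7\neq11$, Lemma~\ref{corr}.a) gives the claim.\qed
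\end{ex}

\section{The tame grading of $\Cp$}

\begin{nota}
Let $\calO$ be the ring of integers of $\Cp$ and $\m$ its maximal ideal. We fix a finite extension $K\subset\Cp$ of $\breve\Q_p$, the completed maximal unramified extension of $\Q_p$, and normalize the valuation by $v(K^*)=\Z$. We also fix an integer $P\geq p$ and put
\[
\Gamma:=\Q/\Z[\tfrac1{P!}]\cong\bigoplus_{\ell>P}\Q_\ell/\Z_\ell .
\]
The \emph{class} $[z]$ of $z\in\Cp^*$ is the image of $v(z)$ in $\Gamma$.

A finite subgroup of $\Gamma$ is cyclic and determined by its order. Multiplication by an integer $i$ with $0<|i|\leq P$ is bijective on every quotient of $\Gamma$.
\end{nota}

\begin{ttt}
Choose an element of $\mathrm{Gal}(\overline K/K)$ that lifts a generator of the tame quotient $\prod_{\ell\neq p}\Z_\ell$. It generates a procyclic group. Let $\Delta$ be the product of the $\ell$-Sylow subgroups of this group for $\ell>P$. Then $\Delta$ maps isomorphically onto $\prod_{\ell>P}\Z_\ell$. Complements to wild inertia of this kind are classical, cf.~\cite{KPR}.

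The group $\Delta$ acts on $\Cp$ by isometries and trivially on the residue field. For $z\in\Cp^*$, the character $\sigma\mapsto(\sigma z/z\bmod\m)$ depends only on $[z]$. By tame Kummer theory, this identifies $\Gamma$ with the group of continuous characters $\Delta\to\overline{\mathbb F}{}_p^*$. We lift these characters to roots of unity in $K$ and write $C_\chi\subset\Cp$ for the eigenspace belonging to $\chi\in\Gamma$. Its elements are called \emph{homogeneous}.
\end{ttt}

\begin{lem}
{\rm a)} Every $z\in\Cp$ is uniquely a convergent sum $\sum_\chi z_\chi$ with $z_\chi\in C_\chi$.

{\rm b)} A non-zero element of $C_\chi$ has class $\chi$. In particular, $v(z)=\min_\chi v(z_\chi)$.

{\rm c)} Each $C_\chi$ is one-dimensional over the field $C_0$, and $C_\chi C_\psi=C_{\chi+\psi}$.
\end{lem}

\noindent{\bf Proof.}
On a finite Galois extension of $K$, the group $\Delta$ acts through a cyclic group of order prime to $p$. The idempotents of its characters have coefficients in $\calO_K$. Hence the projections to the eigenspaces have norm at most $1$, and a) follows by continuity. Assertion b) holds by construction. Applied to any $z$ of class $\chi$, it shows $C_\chi\neq0$, which implies c).\qed

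\begin{defi}\label{order}
For a finite subgroup $H\subset\Gamma$, put $F_H:=\bigoplus_{\chi\in H}C_\chi$. This is the fixed field of an open subgroup of $\Delta$, so it is complete and contains $K$. For $z\in\Cp$, we write
\[
z=z_H+z^\perp,\qquad z_H:=\sum_{\chi\in H}z_\chi .
\]
Then $v(z^\perp)=\max_{a\in F_H}v(z-a)$.

If $z\notin F_H$ then $[z^\perp]\notin H$, and we let $o_H(z)>1$ be the order of $[z^\perp]$ in $\Gamma/H$. For $z\in F_H\cup\{\infty\}$, we put $o_H(z):=1$.
\end{defi}

\begin{lem}\label{lip}
For $\varphi\in\calO_K[[T_1,\ldots,T_s]]$ and $z\in\m^s$, one has $v(\varphi(z)^\perp)\geq\min_i v(z_i^\perp)$.
\end{lem}

\noindent{\bf Proof.}
Put $a:=((z_1)_H,\ldots,(z_s)_H)\in\m^s$. Then $\varphi(a)\in F_H$ and $v(\varphi(z)-\varphi(a))\geq\min_i v(z_i^\perp)$.\qed

\medskip\noindent
The next lemma will allow $V$ to have transcendental coefficients.

\begin{lem}\label{span}
Let $\Lambda\subset\Cp$ be a finite-dimensional $C_0$-vector space. Then there is a finite subgroup $H_\Lambda\subset\Gamma$ with the following property. If $H$ is finite and $H\cap H_\Lambda=0$ then every non-zero element of the $F_H$-span of $\Lambda$ has its class in $H+H_\Lambda$.
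\end{lem}

\noindent{\bf Proof.}
Elements of distinct classes are linearly independent over $C_0$. Thus only finitely many classes $\chi_1,\ldots,\chi_r$ occur in $\Lambda$, and $r\leq\dim\Lambda$. The projection $\Lambda\to\bigoplus_i C_{\chi_i}$ is injective, so $r=\dim\Lambda$. Hence $\Lambda$ has a basis $\lambda_1,\ldots,\lambda_r$ with $[\lambda_i]=\chi_i$.

Let $H_\Lambda$ be generated by the $\chi_i$. These remain distinct modulo $H$. For $a_i\in F_H$, the non-zero terms of $\sum a_i\lambda_i$ therefore have distinct valuations, and the sum has the class of one of them.\qed

\section{The invariants $o_H$ along an orbit}

Throughout this section, $H$ is an arbitrary finite subgroup of $\Gamma$.

\begin{lem}\label{corr}
{\rm a)} Let $\Phi\neq0$ be a polynomial over $F_H$ of degree at most $P$ in each of two variables. If $\Phi(x,y)=0$ and $x,y\notin F_H$ then $o_H(x)=o_H(y)$.

{\rm b)} Let $T\subset\Pb^1\times\Pb^1$ be a curve over $K$ of bidegree at most $(P,P)$ that contains no fiber of either projection. Then $o_H(x)=o_H(y)$ for all $(x,y)\in T(\Cp)$.
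\end{lem}

\noindent{\bf Proof.}
a) Expand $\Phi$ at $(x_H,y_H)$. This writes $0$ as a non-trivial $F_H$-linear combination of monomials in $x^\perp$ and $y^\perp$. Two of the non-zero terms must have the same valuation. Therefore,
\[
i[x^\perp]+k[y^\perp]\in H
\]
for some $(i,k)\neq(0,0)$ with $|i|,|k|\leq P$. Neither class lies in $H$, so both $i$ and $k$ are non-zero. They act bijectively on $\Gamma/H$, and the two orders agree.

b) Part a), applied to $XY-1$, shows $o_H(z)=o_H(1/z)$. We may thus assume that $x$ and $y$ are finite. Let $\Phi$ be the equation of $T$. If $y\in F_H$ then $\Phi(X,y)$ is a non-zero polynomial over $F_H$, and the argument above shows $x\in F_H$. The converse holds by symmetry. The remaining case is a).\qed

\begin{ttt}\label{models}
We recall the integral models of modular and Shimura curves. Let $B$ be the quaternion algebra, possibly $M_2(\Q)$, and $\mathfrak p$ the place of its center determined by the embedding into $\overline\Q_p$. Consider levels that are maximal at $\mathfrak p$ and sufficiently small away from $\mathfrak p$.

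The curves of these levels have quasi-projective models over $\calO_K$, for $K$ large enough. The transition maps are finite \'etale, and the action of the adelic group away from $\mathfrak p$ extends to the system of models. The models are projective unless $B=M_2(\Q)$. In that case, the $\calO$-valued points are those with $|j|\leq1$. See \cite{KM} for modular curves and \cite{BC} for Shimura curves over $\Q$. Over other fields, see \cite{Ca} if $B$ is split at $\mathfrak p$ and \cite{Va} if it is not.
\end{ttt}

\begin{prop}\label{good}
Let $X$ be a smooth curve with an admissible equivalence relation and $z\colon X\to\Pb^1$ a quasi-finite morphism over $\overline\Q_p$. Suppose that $K$ and $P$ are sufficiently large, in terms of these data only. Let $x,y\in X(\Cp)$ be equivalent. In the case of Hecke equivalence on a modular curve, assume $|j(x)|\leq1$.

Then $o_H(z(x))=o_H(z(y))$.
\end{prop}

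\noindent{\bf Proof.}
\emph{First step.} A single correspondence.

\smallskip\noindent
If the relation is generated by a curve $T$, we apply Lemma~\ref{corr}.b) to the closure of $(z\times z)(T)$. This proves the assertion in that case.

For Hecke equivalence, two levels are linked by the correspondence coming from their intersection, and this correspondence respects Hecke orbits. By the same lemma, we may thus assume that $X$ has a model $\calX\subset\Pb^s_{\calO_K}$ as in~\ref{models}. The group $B_{\mathfrak p}^*$ is generated by its maximal compact subgroup and finitely many further elements. Hence the lemma also takes care of all Hecke correspondences at $\mathfrak p$.

\step{Second}{The correspondences away from $\mathfrak p$.}%
For $x\in\calX(\calO)$, let $R_x\subset\calO$ be the image of the completed local ring of $\calX$ at the reduction of $x$. Put
\[
\delta(x):=\inf_{r\in R_x}v(r^\perp).
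\]
A Hecke correspondence away from $\mathfrak p$ is given by two finite \'etale maps to $\calX$. As the residue field of $K$ is algebraically closed, they induce isomorphisms of completed local rings. Corresponding points therefore have the same ring $R_x$ and the same $\delta(x)$.

\step{Third}{$\delta(x)$ determines $o_H(z(x))$.}%
Let $u_1,\ldots,u_s$ be the coordinates on a standard affine chart containing the reduction of $x$. Lemma~\ref{lip} shows $\delta(x)=\min_i v(u_i(x)^\perp)$. If this is infinite then $x$ is $F_H$-rational and $o_H(z(x))=1$.

Otherwise, let $u_i$ attain the minimum. We may assume that the geometric components of $X$ are defined over $K$. Since $u_i(x)\notin K$, the function $u_i$ is non-constant on the component of $x$. Lemma~\ref{corr}.b) applies to the image of that component under $(u_i,z)$, as only finitely many such curves occur. Thus $o_H(z(x))=o_H(u_i(x))$, which is the order of $\delta(x)$ in $\Gamma/H$.\qed

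\begin{prop}\label{tate}
Consider the Tate curve with parameter $q=q_0w$, where $q_0\in K^*\cap\m$ and $w\in1+\m$. Then every elliptic curve over $\Cp$ isogenous to it is a Tate curve with a parameter of the form $\mu w'$. Here, $\mu$ is homogeneous, $w'\in1+\m$, and $o_H(w')=o_H(w)$ for all $H$.
\end{prop}

\noindent{\bf Proof.}
The isogenous curve is a Tate curve whose parameter satisfies $q'^a=q^b$ for some positive integers $a$ and $b$ \cite{Ta}. Choose $w'\in1+\m$ with $w'^a=w^b$ and put $\mu:=q'/w'$.

Then $\mu^a\in K$, so $\sigma\mu/\mu$ is a root of unity for each $\sigma\in\Delta$. The order of $\Delta$ is prime to $p(p-1)$, hence $\Delta$ fixes all roots of unity. Thus $\sigma\mapsto\sigma\mu/\mu$ is a character of order prime to $p$, and $\mu$ is homogeneous.

We have $w'^{p^k}=(w^\alpha)^{p^l}$ for some $k,l\geq0$ and $\alpha\in\Z_p^*$. The map $w\mapsto w^\alpha$ preserves $v(w^\perp)$, by Lemma~\ref{lip} applied to this map and its inverse. Taking $p$-th powers preserves $o_H$ by Lemma~\ref{corr}.b).\qed

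\section{The values of a polynomial on an orbit}

\begin{nota}
Fix $0\leq m\leq n$ and a vector $c\in\Cp^s$. We work with the Noetherian ring
\[
A:=\Z[a_{m+1},\ldots,a_n][[q_1,\ldots,q_m]].
\]
For $h\in A^s$, $a\in\calO^{n-m}$ and $q\in\m^m$, we denote by $h(a,q)\cdot c\in\Cp$ the scalar product. For $e\in\Z^m$ and $\gamma\in\Gamma^m$, we put $\langle e,\gamma\rangle:=\sum e_i\gamma_i$.

We will twice use Noetherianity to confine the leading term of a power series to a finite list. This device is familiar from the theory of subanalytic sets \cite{DD}.
\end{nota}

\begin{lem}\label{mono}
For every $h\in A^s$, there are a finite set $E\subset\Z^m$ and a finite subgroup $H^*\subset\Gamma$ with the following property.

Let $H$ be a finite subgroup with $H\cap H^*=0$ and $\gamma\in\Gamma^m$. Suppose that $a_i\in F_H\cap\calO$ and that $0\neq q_i\in\m$ is the product of an element of $C_{\gamma_i}$ and an element of $F_H$. Then $h(a,q)\cdot c$ is zero or has its class in
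\[
\langle e,\gamma\rangle+H+H^*
\]
for some $e\in E$.
\end{lem}

\noindent{\bf Proof.}
\emph{First step.} The induction.

\smallskip\noindent
For a subgroup $\Sigma\subset\Z^m$ and a finite subgroup $H'\subset\Gamma$, we prove the lemma under the additional hypothesis
\[
\langle\Sigma,\gamma\rangle\subset H+H' .\eqno(*)
\]
Here, $E$ and $H^*$ may depend on $\Sigma$ and $H'$. The case $\Sigma=0$ is the assertion. By Noetherian induction, we may assume the statement for all groups strictly containing $\Sigma$ and all $H'$.

\step{Second}{The leading terms.}%
For $\lambda\in\Z^m/\Sigma$, let $h_\lambda$ be the part of $h$ formed by the monomials $q^e$ with $e\in\lambda$. Finitely many of these, say $h_{\lambda_1},\ldots,h_{\lambda_r}$, generate the same submodule of $A^s$ as all of them.

For any other $\lambda$, write $h_\lambda=\sum\rho_ih_{\lambda_i}$. We may discard from $\rho_i$ all monomials whose exponents are not in $\lambda-\lambda_i$. Then $\rho_i\in(q_1,\ldots,q_m)$. Putting $b_i:=h_{\lambda_i}(a,q)\cdot c$, we find
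\[
|h_\lambda(a,q)\cdot c|\leq\max_k|q_k|\cdot\max_i|b_i|.
\]
Consequently, $h(a,q)\cdot c$ vanishes if all $b_i$ do. If one $|b_i|$ exceeds all the others then $h(a,q)\cdot c$ has the class of that $b_i$.

\step{Third}{Their classes.}%
Fix $e_i\in\lambda_i$. By $(*)$, the entries of $q^{-e_i}h_{\lambda_i}(a,q)$ lie in the complete field $F_{H+H'}$. Hence $q^{-e_i}b_i$ lies in the $F_H$-span of $\Lambda:=\sum_kF_{H'}c_k$. We require $H^*\supset H_\Lambda$. Then Lemma~\ref{span} shows that a non-zero $b_i$ has its class in $\langle e_i,\gamma\rangle+H+H_\Lambda$.

It remains to treat the case that $|b_i|=|b_k|\neq0$ for some $i\neq k$. Then $\langle e_i-e_k,\gamma\rangle\in H+H_\Lambda$. Thus $(*)$ holds for the strictly larger group $\Sigma+\Z(e_i-e_k)$ and for $H'+H_\Lambda$. The induction hypothesis provides a finite set and a finite subgroup for each of the finitely many pairs $(i,k)$. Let $E$ be the union of these sets and $\{e_1,\ldots,e_r\}$, and let $H^*$ be the sum of these subgroups and $H_\Lambda$.\qed

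\begin{defi}
Let $\ell=(\ell_{ik})$, for $1\leq i\leq n$ and $1\leq k\leq M$, be a family of distinct primes greater than $P$. For $0\leq k\leq M$, let $H_k\subset\Gamma$ be the subgroup of order $\prod_{k'\leq k}\prod_i\ell_{ik'}$. We say that $w\in\Cp^n$ is \emph{of type $\ell$} if
\[
o_{H_{k-1}}(w_i)=\ell_{ik}\qquad\text{for all $i$ and $k$.}
\]
\end{defi}

\begin{prop}\label{key}
Let $f\in\Cp[Z_1,\ldots,Z_n]$ be non-zero and $0\leq m\leq n$. Then there are integers $M$ and $L\geq P$ with the following property. Suppose that $w$ is of type $\ell$, where all $\ell_{ik}>L$, and that $w_1,\ldots,w_m\in1+\m$. Let $\mu_1,\ldots,\mu_m\in\m$ be non-zero and homogeneous. Then
\[
f\bigl(j(\mu_1w_1),\ldots,j(\mu_mw_m),w_{m+1},\ldots,w_n\bigr)\neq0,
\]
where $j(q)=q^{-1}+744+\cdots$ is the $j$-invariant of the Tate curve.
\end{prop}

\noindent{\bf Proof.}
\emph{First step.} The constants.

\smallskip\noindent
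Inverting a coordinate does not change the type. At the cost of treating finitely many polynomials in place of $f$, we may therefore assume $|w_i|\leq1$ for $i>m$.

Let $c$ be the vector of coefficients of $f$ and $D$ its degree. Since $q\,j(q(1+t))\in\Z[[q,t]]$, there are $h_I\in A^s$, for $I\in\mathbb N^n$, such that
\begin{multline}\label{exp}
(q_1\cdots q_m)^Df\bigl(j(q_1(1+t_1)),\ldots,j(q_m(1+t_m)),a_{m+1}+t_{m+1},\ldots,a_n+t_n\bigr)\\
=\sum_I\bigl(h_I(a,q)\cdot c\bigr)t^I .
\end{multline}
The submodule of $A[t]^s$ generated by the $h_It^I$ is generated by those with $I$ in a finite set $\mathcal I$. Each $h_I$ is then an $A$-linear combination of the $h_J$ with $J\in\mathcal I$ and $J\leq I$ componentwise.

Choose $E$ and $H^*$ as in Lemma~\ref{mono}, simultaneously for all $h_J$ with $J\in\mathcal I$. Put $M:=(\#E)^2+1$. Let $L$ exceed $P$, the order of $H^*$, and all entries of the $J\in\mathcal I$. Then $H_k\cap H^*=0$ for all $k$.

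\step{Second}{One relation for each $k$.}%
Assume that the value in question is zero, and put $\gamma_i:=[\mu_i]$. Fix $k\in\{1,\ldots,M\}$ and decompose $w$ with respect to $H:=H_{k-1}$. We evaluate \eqref{exp} at
\begin{align*}
q_i&:=\mu_i\,(w_i)_H, & t_i&:=w_i^\perp/(w_i)_H &&\text{for } i\leq m,\\
a_i&:=(w_i)_H, & t_i&:=w_i^\perp &&\text{for } i>m.
\end{align*}
Here, $0<|t_i|<1$ and $[t_i]$ has order $\ell_{ik}$ modulo $H_{k-1}$.

As $f\neq0$, the left hand side of \eqref{exp} does not vanish identically in $t\in\m^n$. Hence not all of the coefficients $h_I(a,q)\cdot c$ are zero. By the choice of $\mathcal I$, the terms of maximal absolute value have their indices in $\mathcal I$. The sum is zero, so there are at least two such indices $I\neq J$. Lemma~\ref{mono} now yields a difference $e_k$ of two elements of $E$ such that
\[
\theta_k:=\sum_i(I_i-J_i)[t_i]\in\langle e_k,\gamma\rangle+H_{k-1}+H^*.
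\]

\step{Third}{The contradiction.}%
The primes $\ell_{1k},\ldots,\ell_{nk}$ are distinct and greater than all $|I_i-J_i|$. Therefore, $\theta_k\in H_k\setminus H_{k-1}$. Since $H_k\cap H^*=0$, this gives
\[
\langle e_k,\gamma\rangle\in(H_k+H^*)\setminus(H_{k-1}+H^*).
\]
These $M$ sets are disjoint, and $\gamma$ does not depend on $k$. Hence $e_1,\ldots,e_M$ are distinct. But $E$ has at most $M-1$ differences.\qed

\begin{ttt}\label{proofmain}
{\bf Proof of Theorem~\ref{main}.}
\emph{First step.} Reduction to the whole product.

\smallskip\noindent
There is a projection to a product of $\dim S$ of the factors that is generically finite on $S$. It is \'etale on a dense Zariski open subset of $S$, and hence open on a dense open subset of $S(\Cp)$. It maps the orbit of $V$ into the orbit of a subvariety of dimension less than $\dim S$. Thus it suffices to prove the following. If $\dim V<n$ then every non-empty open set $U=U_1\times\cdots\times U_n$ has a non-empty open subset that misses the orbit of $V$.

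\step{Second}{Coordinates.}%
After shrinking $U$ and renumbering, we may assume that $X_1,\ldots,X_m$ are modular curves with Hecke equivalence and $|j|>1$ on $U_i$, while Proposition~\ref{good} applies to the points of $U_{m+1},\ldots,U_n$. Put $z_i:=j$ for $i\leq m$, and choose quasi-finite morphisms $z_i\colon X_i\to\Pb^1$ for $i>m$. There is a polynomial $f\neq0$ such that $f(z_1(y_1),\ldots,z_n(y_n))=0$ for all $y\in V(\Cp)$ at which the $z_i$ are finite.

For $i\leq m$, the Tate parameter $q$ maps $U_i$ onto an open set. Choose an algebraic element $q_{0,i}$ of that set and put $w_i:=q/q_{0,i}$ and $b_i:=1$. For $i>m$, put $w_i:=z_i$ and choose an algebraic $b_i\neq\infty$ in the open set $z_i(U_i)$. In either case, $w_i(U_i)$ is a neighborhood of $b_i$.

Take $K$ and $P$ so large that $K$ contains all $q_{0,i}$ and $b_i$ and that Proposition~\ref{good} holds for $i>m$. Then choose $M$ and $\ell$ as in Proposition~\ref{key}.

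\step{Third}{The open set.}%
Choose homogeneous elements $\pi_{ik}$ whose classes have order $\ell_{ik}$, such that
\[
0\ll v(\pi_{i1})<\cdots<v(\pi_{iM}).
\]
Let $U'\subset U$ be defined by
\[
v\bigl(w_i(x_i)-b_i-\pi_{i1}-\cdots-\pi_{iM}\bigr)>v(\pi_{iM}),\qquad i=1,\ldots,n.
\]
This set is open and non-empty. For $x\in U'$, the number $w_i(x_i)$ differs from $b_i+\pi_{i1}+\cdots+\pi_{i,k-1}\in F_{H_{k-1}}$ by an element of class $[\pi_{ik}]\notin H_{k-1}$. Hence $(w_1(x_1),\ldots,w_n(x_n))$ is of type $\ell$.

Let $y$ be equivalent to $x$. By Propositions~\ref{good} and~\ref{tate},
\[
(z_1(y_1),\ldots,z_n(y_n))=\bigl(j(\mu_1w'_1),\ldots,j(\mu_mw'_m),w'_{m+1},\ldots,w'_n\bigr)
\]
with $w'$ of type $\ell$, with $w_1',\ldots,w_m'\in1+\m$, and with homogeneous $\mu_i\in\m$. Proposition~\ref{key} shows that $f$ does not vanish at this point. Thus $y\notin V$.\qed
\end{ttt}

\section{An explicit dense orbit}

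\begin{ttt}
In this section, $v(p)=1$. We construct a map in which the valuations of three coordinates carry out a computation. The computation makes a fourth coordinate approximate every polynomial in a fifth one. The use of piecewise linear maps as machines is a well-known idea, cf.~\cite{Mo}.

Define integers by $(c_0,b_0):=(2,5)$ and
\[
c_{n+1}:=\min(2c_n,\,b_n-2c_n),\qquad b_{n+1}:=b_n+2\max(0,\,2-c_n).
\]
Then $b_n$ is odd, $b_n\leq2n+5$, and $1\leq c_n<b_n/2$. We assign to $n$ the letter $\mathsf A$ if $4c_n>b_n$ and the letter $\mathsf M$ if $4c_n<b_n$.
\end{ttt}

\begin{lem}\label{words}
Every finite word in $\mathsf A$ and $\mathsf M$ occurs infinitely often in this sequence of letters.
\end{lem}

\noindent{\bf Proof.}
Starting from $(2,b)$, the first entry runs through the powers of $2$ in $(\Z/b\Z)^*/\{\pm1\}$ until it reaches $1$. The next pair is $(2,b+2)$. Thus every odd $b\geq5$ occurs. For $b=3^k$, the first entry takes all values $c<b/2$ prime to $3$, since $2$ is a primitive root.

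As long as $b$ is constant, $c/b$ moves by the tent map $\theta\mapsto\min(2\theta,1-2\theta)$ on $[0,\frac12]$. The letters record its position relative to $\frac14$. Any given word is the itinerary of all points of some compact interval of positive length, on which the iterates involved stay away from $0$. For large $k$, this interval contains a point $c/3^k$ with $3\nmid c$, and none of these iterates equals $1/3^k$.\qed

\begin{ttt}\label{proofdense}
{\bf Proof of Theorem~\ref{dense}.}
\emph{First step.} A rational map.

\smallskip\noindent
Let $Q$ be a binary quadratic form over $\Z$ without non-trivial zeros over $\mathbb F_p$. Put $G:=\Q_p^*\cdot(1+\m)$, an open subgroup of $\Cp^*$. For $y,y'\in G$, one has $Q(y,y')\in G$ and $v(Q(y,y'))=2\min(v(y),v(y'))$.

Let $g$ be the rational map sending $\xi=(x,u,y_1,y_2,y_3)$ to
\[
\left(x,\ \frac{y_2(u+1)+y_1^4xu}{y_2+y_1^4},\ \frac{Q(y_1^4,y_2)}{y_1^4},\ \frac{y_2^2y_3^8}{Q(y_3^2,y_1)^2},\ y_3^2\right).
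\]
Let $\mathcal U_n$ be the open set where $v(x)\geq1$, $v(u)\geq0$, and $y_1,y_2,y_3\in G$ have valuations $2^nc_n$, $2^nb_n$, and $2^n$. The recursion shows $g(\mathcal U_n)\subset\mathcal U_{n+1}$. Modulo $p^{2^n}$, the new value of $u$ is $u+1$ or $xu$, according to whether the $n$-th letter is $\mathsf A$ or $\mathsf M$.

A common denominator is $g_0:=y_1^4\,Q(y_3^2,y_1)^2(y_2+y_1^4)$. On $\mathcal U_n$, it satisfies
\[
v(g_0)\leq2^n(4c_n+8+b_n)\leq23\cdot4^n.
\]
On $\mathcal U_{n+1}$, the $y_i$ have valuations at most $2^{n+1}(2n+7)\leq14\cdot4^n$.

\step{Second}{The endomorphism.}%
Write $g=(g_1/g_0,\ldots,g_5/g_0)$ with polynomials $g_i$ over $\Z$. Homogenize them to forms $G_i(Y_0,\ldots,Y_5)$ of a common degree $e\geq4$. The polynomial map
\[
f\colon(Y_0,\ldots,Y_5)\mapsto\bigl(G_0+Y_0^{e+1},\ldots,G_5+Y_5^{e+1}\bigr)
\]
extends to an endomorphism of $\Pb^6_\Z$. In the coordinates $s:=Y_0$ and $\xi_i:=Y_i/Y_0$, it is given by
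\[
s'=s^e(g_0+s),\qquad \xi_i'=\frac{g_i}{g_0}+\frac{s\,(\xi_i^{e+1}-g_i/g_0)}{g_0+s}.
\]
Let $\mathcal W_n$ be the open set where $\xi\in\mathcal U_n$, $s\neq0$, and $v(s)\geq40\cdot4^n$. On $\mathcal W_n$, we have $\xi'\equiv g(\xi)$ modulo $p^{17\cdot4^n}$. It follows that $f(\mathcal W_n)\subset\mathcal W_{n+1}$.

Let $V$ be the hyperplane $Y_2=0$, which is $u=0$ in these coordinates. We claim that its preimages are dense in $\mathcal W_0$.

\step{Third}{Approximating polynomials.}%
Fix all coordinates of a point of $\mathcal W_0$ except $x$, which varies in the disc $\mathcal D:=\{v(x)\geq1\}$. The coordinates $x_n$ and $u_n$ of the $n$-th iterate are analytic functions on $\mathcal D$. The $x_n$ converge uniformly to a function $x_\infty$. It is non-constant, since $x_\infty\equiv x$ modulo $p^{17}$. Modulo $p^{2^n}$, the function $u_{n+1}$ is $u_n+1$ or $x_\infty u_n$, according to the $n$-th letter.

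Let $\varphi\in\Z_p[T]$ and $k\geq1$. Modulo $p^k$, the polynomial $\varphi$ has non-negative integer coefficients. Horner's rule therefore provides a word that transforms $0$ into $\varphi(x_\infty)$ modulo $p^k$. We prefix it by $k$ letters $\mathsf M$, which transform any integral value into $0$ modulo $p^k$. By Lemma~\ref{words}, the resulting word occurs arbitrarily late. Hence a subsequence of $(u_n)$ converges uniformly to $\varphi(x_\infty)$.

\step{Fourth}{The zeros.}%
Let $\mathcal D'\subset\mathcal D$ be a closed disc. Its image under $x_\infty$ is open and thus contains a root of some non-zero $\varphi\in\Z_p[T]$. Then $\varphi(x_\infty)$ has a zero in $\mathcal D'$ without vanishing identically, so its absolute value is not constant there.

An analytic function without zeros on a disc has constant absolute value. Consequently, some $u_n$ has a zero in $\mathcal D'$, and this zero is a point of $f^{-n}(V)$.\qed
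\end{ttt}

\end{document}
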